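\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\SW}{SW}

\begin{document}
\title[A Short Proof of the Surgery Formula for $\lambda_{SW}$]{A Short Proof of the Surgery Formula for the Casson-Seiberg-Witten Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's torus surgery formula for the Casson-Seiberg-Witten invariant of an integral homology $S^1\times S^3$. We perturb the equations on two consecutive surgeries so that their reducibles agree on the exterior of the torus. The two index corrections are then equal, and the formula becomes a homology relation among three tori in the $3$-torus. The argument uses neither periodic spectral flow nor a gluing theorem for monopoles.
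\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed oriented smooth $4$-manifold with the integral homology of $S^1\times S^3$. Mrowka, Ruberman and Saveliev \cite{MRS} showed that the number of irreducible monopoles on $X$, corrected by the index of an end-periodic Dirac operator, is an invariant $\lambda_{SW}(X)$. Up to sign it extends the Casson invariant of homology spheres, and Ma \cite{Ma} proved that Casson's surgery formula extends with it. The purpose of this paper is to give a simpler proof of Ma's theorem.

Let $\mathcal T\subset X$ be an embedded torus such that $H_1(\mathcal T;\Z)\to H_1(X;\Z)$ is onto, and let $M$ be its exterior. Let $\mu\subset\partial M$ be the meridian, and let $\lambda$ generate the kernel of $H_1(\partial M;\Z)\to H_1(M;\Z)$. Denote by $X_{p,q}$ the union of $M$ and $D^2\times T^2$ in which $p\mu+q\lambda$ bounds the disk. Each $X_{1,q}$ is a homology $S^1\times S^3$, while $X_{0,1}$ is a homology $T^2\times S^2$. Put
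\[
\mathcal{SW}(X_{0,1})=\sum_{\mathfrak s\in \mathrm{Spin}^c(X_{0,1})}\SW(X_{0,1},\mathfrak s),
\]
with every term taken in the chamber of small perturbations.

\begin{thm}[Ma \cite{Ma}]\label{main}
Give all the manifolds $X_{1,q}$ the homology orientation induced by one generator of $H^1(X;\Z)$. There is a homology orientation of $X_{0,1}$ such that, for every $q\in\Z$,
\[
\lambda_{SW}(X_{1,q+1})-\lambda_{SW}(X_{1,q})=\mathcal{SW}(X_{0,1}).
\]
\end{thm}

The proof in \cite{Ma} follows Morgan-Mrowka-Szab\'o \cite{MMS} and Lim \cite{Lim}. It maps the moduli space of $M$ to the torus of flat connections on $\partial M$, and intersects the image with three $2$-tori, one for each filling. The moduli space has ends at a singular flat connection, described by center manifolds, and at reducibles, described by Kuranishi models. The latter ends contribute a periodic spectral flow. A splitting formula for this flow and an excision principle along noncompact hypersurfaces show that the same term, with the same sign, occurs in the index corrections.

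We keep the picture of three tori, and make three changes.

\begin{enumerate}
\item[(i)] The invariant $\lambda_{SW}$ can be computed with perturbations that are not small. We put a quarter of a unit of flux through each meridian disk, so that $X_{1,q}$ and $X_{1,q+1}$ have the same circle of reducibles over $M$. The three tori then bound a chain that misses the singular point and meets the reducibles only in this circle. No end of the moduli space has to be examined, and no spectral flow appears.
\item[(ii)] We deform the equations until their nonlinear terms are supported in a fixed compact set. After this, passing from the closed manifolds to $M$ is linear excision for the Dirac operator.
\item[(iii)] We join the infinite cyclic covers of $X_{1,q}$ and $X_{1,q+1}$ by one manifold, on which a partition of unity shows the Dirac operator to be invertible. It follows that the two index corrections are equal.
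\end{enumerate}

The method of (ii) is adapted from Bauer's proof of his connected sum theorem \cite{B}, where the quadratic terms are cut off along a neck and the pieces are then rotated into each other. His necks have positive scalar curvature; on our flat necks a barrier function takes its place. Perturbations on the surgery solid torus that displace the flat connections are used by Carey-Marcolli-Wang \cite{CMW}. Metrics on surgery cobordisms built from flat tori, as in (iii), occur in \cite{MW} and \cite{KMOS}.

We use no result of \cite{Ma} or \cite{MMS}. We rely on the fact that $\lambda_{SW}$ is well defined, on standard linear elliptic theory, and on the elementary Seiberg-Witten theory of closed manifolds.

\subsection{Outline}
Section \ref{pre} recalls the invariants and fixes metrics and connections. Section \ref{exc} treats the Dirac operators on a long neck. Section \ref{cyl} truncates the equations and defines a count of solutions over $M$. Section \ref{sur} compares first the monopole counts and then the index corrections.

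\section{Preliminaries}\label{pre}

\subsection{The Seiberg-Witten Equations}
For a spin$^c$ connection $A$, let $F_A$ be half the curvature of the determinant line. Thus $F_{A+a}=F_A+da$, the form $\frac i\pi F_A$ represents $c_1$, and
\begin{equation}\label{weitz}
D_A^2=\nabla_A^*\nabla_A+\tfrac s4+\rho(F_A),
\end{equation}
where $s$ is the scalar curvature and $\rho$ is Clifford multiplication. Define the self-dual form $\tau(\phi)$ by $\rho(\tau(\phi))=(\phi\phi^*)_0$. The equations with perturbation $\eta$ are
\begin{equation}\label{SW}
F_A^+=\eta+\tau(\phi),\qquad D_A^+\phi=0.
\end{equation}
Configurations are of class $L^2_3$, and the equations take values in $L^2_2$.

We count solutions as Euler numbers. Consider a Fredholm section of index zero of a Hilbert bundle, with oriented determinant line and compact zero set. Its \emph{count} is the signed number of zeros after a small generic perturbation. The Sard-Smale theorem gives two standard properties.
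\begin{enumerate}
\item[(E1)] The count is invariant under oriented cobordisms, in particular homotopies, whose total zero set is compact.
\item[(E2)] If the section is $(\mathfrak F_1,\mathfrak F_2)$ and $\mathfrak F_2$ is transverse to zero, its count equals that of $\mathfrak F_1$ restricted to $\mathfrak F_2^{-1}(0)$.
\end{enumerate}

On $X_{0,1}$ the moduli spaces have dimension $c_1^2/4$, so only classes with $c_1^2\geq0$ matter. If such a class is nonzero, its self-dual part is nonzero for every metric, and small perturbations determine a single chamber. If $c_1=0$, charge conjugation exchanges the two chambers. It preserves orientations, because the Dirac index is zero and $1+b_1+b^+$ is even, so the two chambers give the same number.

\subsection{The Casson-Seiberg-Witten Invariant}
Let $X$ be a homology $S^1\times S^3$, with a spin structure and a generator of $H^1(X;\Z)$. Represent the generator by a map to $S^1$. A lift of a regular level set $Y$ divides the infinite cyclic cover as $\tilde X=\tilde X_-\cup_Y\tilde X_+$. Choose a compact spin manifold $Z$ with boundary $Y$.

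Let $g$ be a metric and $A$ a connection on the unique spin$^c$ structure of $X$. We call $(g,A)$ \emph{regular} if $D^+_{A+a}$ is invertible for every closed imaginary $1$-form $a$. The connections $A+a$ are the reducible solutions of \eqref{SW} for $\eta=F_A^+$. For a regular pair the irreducible solutions therefore form a compact set, whose count we denote by $\#\M(X,g,A)$. Lift $g$ and $A$ to $\tilde X_+$, extend them over $Z$, and put
\[
w(X,g,A)=\ind_\C D_A^+(Z\cup\tilde X_+)+\tfrac18\sigma(Z).
\]

\begin{thm}[{\cite[Theorems A and 3.1, Proposition 3.2]{MRS}}]\label{MRS}
For a regular pair, $D_A^+\colon L^2_1\to L^2$ is Fredholm on $Z\cup\tilde X_+$, and $w$ does not depend on $Y$, $Z$ or the extensions. The number
\[
\lambda_{SW}(X)=\#\M(X,g,A)-w(X,g,A)
\]
does not depend on the regular pair.
\end{thm}

\begin{rem}\label{form}
In \cite{MRS}, $A$ is the spin connection plus a generic coexact form, of any size, and $Y$ is connected. These restrictions are immaterial. Adding a closed form to $A$ is a gauge transformation on $\tilde X$, and both terms are locally constant on regular pairs. Independence of $Y$ rests only on the vanishing of the intersection form of $\tilde X$. This is shown in the proof of \cite[Proposition 3.2]{MRS}: a compact piece of $\tilde X$ embeds in a cyclic cover of prime order, which is a rational homology $S^1\times S^3$.
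\end{rem}

\subsection{The Three Fillings}\label{fill}
Choose $\gamma\in H_1(\partial M;\Z)$ mapping to the positive generator of $H_1(X;\Z)$. The exact sequence of $(X,M)$ shows that $\mu,\gamma$ is a basis of $H_1(M;\Z)$, so $\mu,\lambda,\gamma$ is a basis for $\partial M=T^3$. The intersection form of $M$ vanishes, since $M\subset X$. Fix $q$ and put
\[
m_0=\lambda,\qquad m_1=\mu+q\lambda,\qquad m_2=m_1+\lambda .
\]
Let $V_j=M\cup N_j$ be the filling along $m_j$, where $N_j\cong D^2\times T^2$. Thus $V_0=X_{0,1}$, $V_1=X_{1,q}$ and $V_2=X_{1,q+1}$.

Let $\theta_x,\theta_y,\theta_z\in\R/2\pi\Z$ be coordinates on $T^3$ dual to $m_1,\lambda,\gamma$. The functions $e^{i\theta_x},e^{i\theta_z}$ extend from a collar to maps $u_x,u_z\colon M\to S^1$. Write $u_x^{-1}du_x=i\alpha_x$ and $u_z^{-1}du_z=i\alpha_z$, and extend $d\theta_y$ from the collar to an arbitrary $1$-form $\alpha_y$. A regular fiber $\Sigma$ of $(u_x,u_z)$ is a surface with boundary $\lambda$. We take it inside a regular level set of $u_z$.

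The form $d\alpha_y$ extends by zero to each $V_j$, and it is nonzero because its integral over $\Sigma$ is $\pm2\pi$. On $V_0$ it represents $2\pi e$, where $e$ is Poincar\'e dual to the torus $\{\theta_y=0\}$, a parallel copy of the core of $N_0$. This torus meets the capped-off surface $\Sigma$ once. So $e$ is primitive, and $e^2=0$. The classes $[\alpha_x]$, $[\alpha_z]$ and $e$ do not depend on $q$.

\subsection{Metrics and Connections}\label{setup}
Give $T^3$ the flat metric that makes it the product of three circles of equal length in the classes $m_1,m_2,\gamma$. Give $M$ a metric that is a product near the boundary. The cover of $T^3$ with fundamental group $\Z m_j$ is a Riemannian product $S^1\times\R^2$. Fill the circle with a rotationally symmetric disk $\DD$ of nonnegative curvature, cylindrical near its boundary. This gives a metric on $N_j=(\DD\times\R^2)/\Z^2$, which for $j=1,2$ is a product $\DD\times S^1\times S^1$. The curvature form of $\DD$ descends to a form $\Omega_j=\frac s2\,d\mathrm{area}_{\DD}$ on $N_j$, with integral $2\pi$ over $\DD$.

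Let $t$ be the coordinate along the neck, and write
\[
M_L=M\cup([0,L]\times T^3),\qquad V_{j,T}=M_T\cup N_j .
\]
The metric of $V_{j,T}$ is called $g_T$. Attaching half-infinite cylinders to $M$ and $N_j$ gives $M_\infty$ and $N_{j,\infty}$.

On the neck we trivialize spinors by a translation-invariant frame. The connection of any spin structure on $T^3$ then has holonomies $\pm1$, and the holonomy along a circle is $-1$ exactly when that circle has the bounding spin structure. For a spin structure on $M$ this applies to $\lambda$, since $(u_x,u_z)$ frames the normal bundle of $\Sigma$. After adding multiples of $i\alpha_x$ and $i\alpha_z$, we obtain a spin$^c$ connection $A^\circ$ on $M_\infty$ with $F_{A^\circ}=0$ that equals $d+\frac i2d\theta_y$ on the end. For $b=(x,y,z)\in\R^3$ put
\[
A_b=A^\circ+\beta+i(x\alpha_x+y\alpha_y+z\alpha_z),\qquad D_b^+=D^+_{A_b}.
\]
Here $\beta$ is a smooth imaginary $1$-form supported in the interior of $M$, to be chosen in Lemma \ref{generic}. To the three fillings we assign the sets
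\[
\Pi_0=\{y\in\tfrac14+\Z\},\qquad \Pi_1=\{x=\tfrac14\},\qquad \Pi_2=\{x+y=\tfrac14\}.
\]
The point of this choice is that $\Pi_1$ and $\Pi_2$ meet the plane $y=0$ in the same line.

\begin{lem}\label{extend}
For $b\in\Pi_j$ the connection $A_b$ extends over $N_j$, affinely in $b$ on each component of $\Pi_j$, with curvature $\pm\frac i4\Omega_j$. The sign depends only on $j$. On $N_j$ we have $\frac s4+\rho(F_{A_b})\geq0$.
\end{lem}

\begin{proof}
The holonomy of $A_b$ along $m_j$ is $\pm i$, and is constant on $\Pi_j$. A spin connection on $N_j$ has holonomy $-1$ along $m_j$. The form $\Omega_j$ vanishes on the core torus, so it is exact. Adding a primitive of $\pm\frac i4\Omega_j$ corrects the holonomy along $m_j$, and adding a closed form corrects the other two holonomies. This extends one $A_b$ in each component. The others differ from it by constant forms vanishing on $m_j$, which extend to parallel forms on $N_j$. Finally, $\rho(\frac i4\Omega_j)$ has eigenvalues $\pm s/8$.
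\end{proof}

Each component of $\Pi_j$ thus determines a spin$^c$ structure on $V_j$. From now on the perturbation is $\eta=(d\beta\pm\frac i4\Omega_j)^+$ on $V_{j,T}$, and $\eta=d^+\beta$ on $M_\infty$. In every case
\begin{equation}\label{curv}
F^+_{A_b}=\eta+iy\,d^+\alpha_y .
\end{equation}
Let $\Gamma\cong U(1)\times\Z^2$ be the group of gauge transformations generated by $u_x$, $u_z$ and the constants. It acts on $b$ by integer translations of $x$ and $z$. The stabilizer $\Gamma_j$ of $\Pi_j$ extends over $N_j$, and $\Gamma_j/U(1)=H^1(V_j;\Z)$.

\section{Excision along the Neck}\label{exc}

On the neck $D_b^+=\partial_t+B_b$. By Fourier series, the eigenvalues of $B_b$ are $\pm|\xi|$, where $\xi$ runs over the constant $1$-forms with coefficients in $(x,y+\frac12,z)+\Z^3$. So $D_b^+$ is invertible on $\R\times T^3$ unless $b$ lies in
\[
\Theta=\Z\times(\tfrac12+\Z)\times\Z ,
\]
a set disjoint from every $\Pi_j$. For $b\notin\Theta$ it follows that $D_b^+$ is Fredholm on $M_\infty$ \cite{APS,LM}, and that
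\begin{equation}\label{est}
\|\phi\|_{L^2_{k+1}}\leq C\big(\|D_b^+\phi\|_{L^2_k}+\|\phi\|_{L^2(M_1)}\big),\qquad 0\leq k\leq3,
\end{equation}
locally uniformly in $b$. For $b\in\Pi_j$ it is Fredholm on $N_{j,\infty}$ as well. There it is invertible: by \eqref{weitz} and Lemma \ref{extend}, an $L^2$ harmonic spinor of either chirality is parallel, hence zero.

The next lemma is the usual proof of excision; compare \cite[Section 7.1]{DK} and \cite{B}.

\begin{lem}\label{rotate}
There is a $\Gamma_j$-equivariant isomorphism $J$ from spinors on $V_{j,T}\sqcup(\R\times T^3)$ to spinors on $M_\infty\sqcup N_{j,\infty}$, equal to the identity on $M_{T/3}$, such that
\[
JD_b^+J^{-1}=D_b^++\varepsilon_T\qquad\text{for all }b\in\Pi_j.
\]
Here $\varepsilon_T$ is a compactly supported bundle map whose norm on each $L^2_k$ is $O(1/T)$.
\end{lem}

\begin{proof}
Regard $N_{j,\infty}$ as $((-\infty,T]\times T^3)\cup N_j$, so that all four manifolds share the coordinate $t$. Let $\vartheta$ be a fixed smooth function of $t/T$, equal to $0$ for $t\leq T/3$ and to $\pi/2$ for $t\geq2T/3$. Put
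\[
J(\phi,\psi)=(\phi\cos\vartheta+\psi\sin\vartheta,\ -\phi\sin\vartheta+\psi\cos\vartheta).
\]
Each term is supported where its source and target are identified. The inverse is the transposed rotation, and the entries of $\varepsilon_T$ are $0$ and $\pm\rho(d\vartheta)$.
\end{proof}

The Dirac index of $V_1$ is zero and $\R^3\setminus\Theta$ is connected. Hence $D_b^+$ has index zero on $M_\infty$ for all $b\notin\Theta$.

\begin{lem}\label{generic}
One can choose $\beta$ so that $D^+_{(1/4,0,z)}$ is invertible on $M_\infty$ for all $z$. Put $A_*=A_{(1/4,0,0)}$. Then $(g_T,A_*)$ is a regular pair on both $V_1$ and $V_2$ for all large $T$.
\end{lem}

\begin{proof}
Start with $\beta=0$. If $\phi\neq0$ lies in the kernel for some $z\in\R/\Z$, the spinors $\rho(\beta)\phi$ span the cokernel as $\beta$ varies. Indeed, a harmonic spinor orthogonal to them all vanishes on an open subset of $M$, and unique continuation applies. By compactness, one finite-dimensional space $B$ of forms $\beta$ suffices for all $(z,[\phi])$. Near $\beta=0$, the triples $(\beta,z,[\phi])$ with $[\phi]$ a complex line in the kernel then form a manifold of dimension $\dim B-1$. Its projection misses almost every small $\beta\in B$.

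The second assertion follows from Lemma \ref{rotate}. Up to gauge, the connections $A_*+a$ with $da=0$ are the $A_{(1/4,0,z)}$ with $0\leq z\leq1$, and for these the operator on $M_\infty\sqcup N_{j,\infty}$ is invertible.
\end{proof}

\section{A Truncated Moduli Space over the Cylindrical-End Manifold}\label{cyl}

\subsection{Truncating the Equations}
We first solve the linear curvature equation on $M_\infty$. Write $L^2_{k,\delta}$ for the Sobolev space with weight $e^{\delta t}$, where $\delta>0$ is small and fixed.

\begin{lem}\label{green}
There are bounded linear maps $\omega\mapsto G\omega\in L^2_{1,\delta}$ and $\omega\mapsto l(\omega)\in\R$, defined on imaginary self-dual $L^2$ forms supported in $M_2$, such that
\[
d^*G\omega=0,\qquad d^+G\omega+i\,l(\omega)\,d^+\alpha_y=\omega .
\]
\end{lem}

\begin{proof}
The operator $d^*\oplus d^+\colon L^2_{1,\delta}\to L^2_\delta$ is Fredholm. The annihilator of its image consists of pairs of a function $f$ and a self-dual form $h$ with $df+d^*h=0$, which converge exponentially to constants $f_\infty,h_\infty$ on the end \cite{APS,LM}. The function $f$ is harmonic, so it is constant by the maximum principle. Hence $h$ is closed.

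Suppose that $\int d\alpha_y\wedge h=0$. Since $\alpha_x$ and $\alpha_z$ are closed, Stokes' theorem shows that $h_\infty|_{T^3}$ pairs trivially with all of $d\theta_x,d\theta_y,d\theta_z$. By self-duality $h_\infty=0$. So $h$ decays exponentially, and $\int|h|^2=\int h\wedge h=0$ because the intersection form of $M$ vanishes.

Thus $h\mapsto\int d\alpha_y\wedge h$ is injective on the space of such forms $h$. We can therefore choose a bounded functional $l$ so that $\omega-il(\omega)d^+\alpha_y$ is orthogonal to all of them. Then $(0,\omega-il(\omega)d^+\alpha_y)$ lies in the image, and we apply a bounded right inverse.
\end{proof}

Let $\chi_L$ be a cutoff function equal to $1$ on $M_L$ and to $0$ outside $M_{L+1}$, with profile independent of $L$. For $L\geq3$ and a spinor $\phi$, set $\omega=\chi_1\tau(\phi)$ and
\[
\ell(\phi)=l(\omega),\qquad K(\phi)=\chi_LG\omega,\qquad E(\phi)=(d\chi_L\wedge G\omega)^+ .
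\]
These expressions are quadratic and gauge invariant, and depend only on $\phi|_{M_2}$. The last two are supported in $M_{L+1}$. So they also make sense on $V_{j,T}$ for $T\geq L+2$, and
\begin{equation}\label{key}
d^+K(\phi)+i\ell(\phi)\,d^+\alpha_y=\chi_1\tau(\phi)+E(\phi).
\end{equation}
Outside $M_2$ the form $G\omega$ solves a homogeneous elliptic equation. Interior estimates give
\begin{equation}\label{small}
\|E(\phi)\|_{C^k}\leq C_k\,e^{-\delta L}\sup_{M_2}|\phi|^2,
\end{equation}
with $C_k$ independent of $L$. We shall deform \eqref{SW} through the equations
\begin{equation}\label{SWr}
F_A^+=\eta+(1-r+r\chi_1)\tau(\phi)+rE(\phi),\qquad D_A^+\phi=0,\qquad r\in[0,1].
\end{equation}

\begin{lem}\label{bound}
There are constants $R$ and $L$ with the following property. Let $(A,\phi)$ solve \eqref{SWr}, either on $V_{j,T}$ with $T\geq L+2$, or on $M_\infty$ with $\phi\to0$ at infinity. If $r=0$, or if $\sup_{M_{L+1}}|\phi|\leq R$, then $|\phi|\leq R/2$ everywhere.
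\end{lem}

\begin{proof}
Choose $c>0$ with $\frac s4+\rho(\eta)\geq-\frac c2$ on $M$. Outside $M$ this endomorphism is nonnegative by Lemma \ref{extend}. Put $R=4\sqrt{c+1}$. By \eqref{small} we can choose $L$ so that either hypothesis implies
\[
2r|\rho(E(\phi))|\leq\epsilon:=\frac1{4L+8}.
\]
Let $f=|\phi|^2$ and $\bar f=\sup f$. With $\Delta=d^*d$, formula \eqref{weitz} gives
\[
\Delta f\leq c\bar f-f^2\ \text{ on }M_1,\qquad
\Delta f\leq\epsilon\bar f\ \text{ on }[L,L+1]\times T^3,\qquad
\Delta f\leq0\ \text{ elsewhere}.
\]
Choose a smooth function $\zeta(t)$, zero for $t\leq0$ and constant for $t\geq L+2$, such that
\[
0\leq\zeta'\leq2,\qquad \zeta''\leq4\ \text{ on }[0,1],\qquad \zeta''\leq0\ \text{ on }[1,\infty),\qquad \zeta''=-1\ \text{ on }[L,L+1].
\]
Extend it by constants over $M$ and $N_j$. Then $0\leq\epsilon\zeta\leq\frac12$.

The function $u=f-\epsilon\bar f\zeta$ satisfies $\Delta u\leq0$ outside $M_1$. It is nonnegative on $M$, and in the noncompact case its limit at infinity is nonpositive. Hence it attains its maximum at a point $p\in M_1$. There $f(p)\geq u(p)\geq\bar f/2$, and
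\[
0\leq\Delta u(p)\leq c\bar f-f(p)^2+4\epsilon\bar f\leq(c+1)\bar f-\tfrac14\bar f^2 .
\]
Therefore $\bar f\leq4(c+1)=R^2/4$.
\end{proof}

We fix $R$ and $L$. A spinor is called \emph{admissible} if it is nonzero and its norm is less than $R$ at every point of $M_{L+1}$. This is an open condition in $L^2_3$.

\subsection{The Count over a Surface}
The \emph{truncated equations} for a pair $(b,\phi)$ are
\begin{equation}\label{model}
y=\ell(\phi),\qquad D_b^+\phi+\rho(K(\phi))\phi=0 .
\end{equation}
By \eqref{curv} and \eqref{key}, a solution gives a solution $(A_b+K(\phi),\phi)$ of \eqref{SWr} with $r=1$.

Let $U\subset\R^3/\Z^3$ be the open set obtained by removing the point $\Theta/\Z^3$ and the classes of all $b=(x,0,z)$ for which $D_b^+$ is not invertible on $M_\infty$. Put
\[
\mathcal B=\{(b,\phi)\in\R^3\times L^2_3(M_\infty;S^+):[b]\in U,\ \phi\text{ admissible}\}/\Gamma .
\]
This is a Hilbert manifold, and $[b,\phi]\mapsto[b]$ is a submersion $\mathcal B\to U$.

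\begin{lem}\label{proper}
The solution set of \eqref{model} in $\mathcal B$ maps properly to $U$.
\end{lem}

\begin{proof}
Let $(b_n,\phi_n)$ be solutions with $[b_n]$ convergent in $U$. The numbers $y_n=\ell(\phi_n)$ are bounded. After acting by $\Gamma$ and passing to a subsequence, $b_n\to b$. Since $|\phi_n|\leq R$ on $M_{L+1}$, the $L^p$ elliptic estimates bound $K(\phi_n)$ in $L^\infty$. Then \eqref{est} bounds $\phi_n$ in $L^2_1$. As $L^2_k\cap L^\infty$ is an algebra, repeating the estimates bounds $\phi_n$ in $L^2_4$. So a subsequence converges in $L^2_3(M_{L+1})$. Applying \eqref{est} to differences shows that it converges in $L^2_3(M_\infty)$ to a solution $\phi$.

By Lemma \ref{bound}, $|\phi|\leq R/2$. If $\phi=0$, then $y=0$ and $D_b^+\phi_n/\|\phi_n\|_{L^2_3}\to0$. This is impossible, since $[b]\in U$ makes $D_b^+$ invertible. So $\phi$ is admissible.
\end{proof}

Let $P\to U$ be a smooth map from a closed oriented surface. The equations \eqref{model} define a section over $P\times_U\mathcal B$, whose zero set is compact by Lemma \ref{proper}. Up to compact terms, and before dividing by $U(1)$, its linearization is the sum of $dy\colon TP\to\R$ and the complex operator $D_b^+$. So the section has index $2-1-1=0$. It is oriented by the orientation of $P$ and a fixed orientation of $U(1)$. By (E1) its count $n(P)$ is an oriented bordism invariant. Bordism and homology agree in degree two, so we obtain a homomorphism
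\[
n\colon H_2(U;\Z)\to\Z .
\]

Let $P_j$ be the torus in $\R^3/\Z^3$ covered by $\Pi_j$. Orient $P_1$ and $P_2$ by $dy\wedge dz$, and $P_0$ by $dz\wedge dx$.

\begin{lem}\label{triangle}
The tori $P_j$ lie in $U$, and $n(P_2)-n(P_1)=n(P_0)$.
\end{lem}

\begin{proof}
Consider the $3$-chain
\[
[0,1]\times[-\tfrac34,\tfrac14]\times\R/\Z\longrightarrow\R^3/\Z^3,\qquad (r,y,z)\longmapsto(\tfrac14-ry,\,y,\,z).
\]
At $y=-\frac12$ its first coordinate lies in $[\frac14,\frac34]$, so it misses $\Theta$. At $y=0$ its first coordinate is $\frac14$. By Lemma \ref{generic} the chain lies in $U$. The faces $r=1$ and $r=0$ contribute $P_2-P_1$ to its boundary. On the faces $y=\frac14$ and $y=-\frac34$ the first coordinate covers $[0,\frac14]$ and $[\frac14,1]$, and together they contribute $-P_0$.
\end{proof}

\section{The Surgery Formula}\label{sur}

Theorem \ref{main} follows from two propositions. The homology orientation of $V_0$ is specified after Lemma \ref{slice}, and does not depend on $q$.

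\begin{prop}\label{count}
We have $\mathcal{SW}(V_0)=n(P_0)$. For large $T$ and $j=1,2$, we have $\#\M(V_j,g_T,A_*)=n(P_j)$.
\end{prop}

\begin{prop}\label{index}
For large $T$, we have $w(V_1,g_T,A_*)=w(V_2,g_T,A_*)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{MRS} and Lemma \ref{generic}, both invariants may be computed with $(g_T,A_*)$. The two propositions and Lemma \ref{triangle} give
\[
\lambda_{SW}(V_2)-\lambda_{SW}(V_1)=n(P_2)-n(P_1)=n(P_0)=\mathcal{SW}(V_0).\qedhere
\]
\end{proof}

\subsection{Counting Monopoles}

\begin{lem}\label{slice}
Let $\Pi$ be a component of $\Pi_j$. There is a closed subspace $\mathcal H$ of the imaginary $L^2_3$ one-forms on $V_{j,T}$ such that:
\begin{enumerate}
\item[\upshape(i)] every connection on the spin$^c$ structure determined by $\Pi$ is uniquely the sum of an $A_b$ with $b\in\Pi$, an element of $\mathcal H$, and an exact form;
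\item[\upshape(ii)] the map $(a,v)\mapsto d^+a+iv\,d^+\alpha_y$ is an isomorphism $\mathcal H\oplus\R\to L^2_2(i\Lambda^+)$.
\end{enumerate}
\end{lem}

\begin{proof}
The differences $A_b-A_{b'}$ form a $2$-dimensional space. For $j=0$ it consists of closed forms and represents $H^1(V_0;i\R)$. For $j=1,2$ it is spanned by a closed form generating $H^1(V_j;i\R)$ and a form with differential $i\,d\alpha_y\neq0$. Let $\mathcal H$ be a closed complement to the sum of this space and the exact forms. This gives (i).

The kernel of $d^+$ consists of the closed forms, and its cokernel is $H^+(V_j)$. For $j=1,2$ the cokernel vanishes. For $j=0$ it is spanned by the self-dual part of $e$, which is nonzero because $e\neq0$ and $e^2=0$. This gives (ii).
\end{proof}

By \eqref{curv} and Lemma \ref{slice}, the reducible solutions of \eqref{SW} are, up to gauge, the $A_b$ with $b\in\Pi$ and $y=0$. In particular there are none on $V_0$. The lemma also identifies the kernel and cokernel of $d^+$, modulo exact forms, with those of $dy$:
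\begin{equation}\label{orient}
0\to H^1(V_j;\R)\to T\Pi\xrightarrow{\ dy\ }\R\to H^+(V_j)\to0 .
\end{equation}
So an orientation of $\Pi$ amounts to a homology orientation of $V_j$. For both $j=1$ and $j=2$, the orientation $dy\wedge dz$ corresponds to $[\alpha_z]$. Any universal sign in the conventions is absorbed into the orientation of $U(1)$ in the definition of $n$. We give $V_0$ the homology orientation corresponding to $dz\wedge dx$. It is determined by $[\alpha_x]$, $[\alpha_z]$ and $e$, so it depends neither on $q$ nor on the component $\Pi$.

\begin{lem}\label{chamber}
The sum of the counts of \eqref{SW} on $V_{0,T}$, over the spin$^c$ structures determined by the components of $\Pi_0$, is $\mathcal{SW}(V_0)$.
\end{lem}

\begin{proof}
The lattice $H^2(V_0;\Z)$ is unimodular of rank two, so $e^\perp=\Z e$. The curvature of $A_b$ vanishes on the core of $N_0$, and replacing $y$ by $y+1$ changes $c_1$ by $\pm2e$. Hence the components of $\Pi_0$ list each spin$^c$ structure with $c_1\cdot e=0$ exactly once. Write $c_1=ke$ with $k\in\Z$. Since $[\Omega_0]=\pm2\pi e$, the perturbation $r\eta$ lies on the wall only if $k=\pm r/2$. This does not occur for $0<r\leq1$, so $\eta$ lies in a chamber of small perturbations.

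The other spin$^c$ structures contribute nothing, by the usual adjunction argument \cite{KM}. Suppose that $c_1\cdot e\neq0$ and $c_1^2\geq0$. For an unperturbed solution on $V_{0,T}$, integrating \eqref{weitz} bounds $\|F_A^+\|_{L^2}$ independently of $T$, and $c_1^2\geq0$ gives $\|F_A^-\|_{L^2}\leq\|F_A^+\|_{L^2}$. But $F_A$ has a fixed nonzero period on every slice of the neck, so $\|F_A\|^2_{L^2}$ is at least a positive multiple of $T$. Thus there are no solutions for large $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
In view of Lemma \ref{chamber}, we must show for each $j$ that the counts of \eqref{SW} on $V_{j,T}$, summed over the components of $\Pi_j$, give $n(P_j)$.

\emph{Step 1: truncation.} Consider the homotopy \eqref{SWr} on gauge classes of configurations with admissible spinor. By Lemma \ref{bound}, this region contains all irreducible solutions for $r=0$, and all its solutions for $r\in[0,1]$ satisfy $|\phi|\leq R/2$. With this bound and \eqref{small}, the usual bootstrap gives convergent subsequences modulo gauge. A limit with $\phi=0$ would be a reducible solution of \eqref{SW} whose Dirac operator is not invertible. There is none, by Lemma \ref{generic} for $j=1,2$, and because $V_0$ has no reducibles. By (E1) we may take $r=1$.

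\emph{Step 2: eliminating the connection.} Since $K$ is gauge invariant, Lemma \ref{slice}(i) shows that
\[
(b,a,\phi)\longmapsto(A_b+K(\phi)+a,\ \phi),\qquad b\in\Pi,\quad a\in\mathcal H,
\]
identifies triples modulo $\Gamma_j$ with configurations modulo gauge. By \eqref{curv} and \eqref{key}, the curvature equation becomes
\[
d^+a+i(y-\ell(\phi))\,d^+\alpha_y=0 .
\]
By Lemma \ref{slice}(ii), this is the pair of equations $a=0$ and $y=\ell(\phi)$. So (E2) reduces the count to that of \eqref{model} on $V_{j,T}$, for $b\in\Pi$ and $\phi$ admissible, modulo $\Gamma_j$. The two orientations agree. Indeed, each is defined by deleting the compact terms of the linearization and using the complex orientation for the Dirac operator, and the remaining real parts are matched by \eqref{orient}. Since $\ell$ is bounded on admissible spinors, only finitely many components $\Pi$ contribute. We now let $b$ range over all of $\Pi_j$.

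\emph{Step 3: excision.} Add an unknown spinor $\psi$ on $\R\times T^3$, together with the equation $D_b^+\psi=0$. Admissibility now refers to the pair $(\phi,\psi)$. The new operator is a complex isomorphism, so by (E2) the count is unchanged. For $T>3(L+1)$, the isomorphism $J$ of Lemma \ref{rotate} does not affect the nonlinear terms. It turns the system into the case $r=1$ of
\begin{equation}\label{last}
y=\ell(\phi),\qquad (D_b^++r\varepsilon_T)(\phi,\psi)+\big(\rho(K(\phi))\phi,\,0\big)=0,\qquad r\in[0,1],
\end{equation}
where $(\phi,\psi)$ is now a spinor on $M_\infty\sqcup N_{j,\infty}$. At $r=0$ we can discard $\psi$ by (E2), since $D_b^+$ is invertible on $N_{j,\infty}$. What remains is the problem that defines $n(P_j)$, because $\Pi_j/\Gamma_j$ is the preimage of $P_j$ in $\R^3/\Gamma$.

It remains to check compactness for the homotopy \eqref{last}. Consider its nonzero solutions with $\sup_{M_{L+1}}|\phi|\leq R$. Modulo $\Gamma_j$, their parameters $b$ lie in a fixed compact subset of $\Pi_j$. On this subset \eqref{est} holds for $D_b^++r\varepsilon_T$, uniformly in $r$ and in large $T$, because the term $r\varepsilon_T$ can be absorbed. By the first paragraph of the proof of Lemma \ref{proper}, any sequence of such solutions, with $T$ fixed or with $T\to\infty$, has a convergent subsequence. If $T\to\infty$, the limit solves \eqref{last} with $r=0$. By the second paragraph of that proof, it is nonzero and satisfies $|\phi|\leq R/2$. Hence, for all large $T$, these solutions are bounded away from zero and satisfy $\sup_{M_{L+1}}|\phi|\leq3R/4$. The admissible solutions of \eqref{last} therefore form a compact set, and (E1) applies.
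\end{proof}

\subsection{Comparing the Correction Terms}

\begin{proof}[Proof of Proposition \ref{index}]
Let $\tilde M$ be the infinite cyclic cover of $M$ defined by $u_z$. Its boundary is the Riemannian product $\R\times T^2$, where the two circles of $T^2$ are $m_1$ and $m_2$. On the boundary $A_*$ is pulled back from $T^2$, and has holonomy $\pm i$ around each circle. The covers of $V_{1,T}$ and $V_{2,T}$ are
\begin{align*}
\tilde V_1&=\tilde M\cup(\R\times[0,T]\times T^2)\cup(\R\times\DD\times S^1),\\
\tilde V_2&=\tilde M\cup(\R\times[0,T]\times T^2)\cup(\R\times S^1\times\DD).
\end{align*}

\emph{Step 1: a manifold joining the two covers.} For $j=1,2$, let $C_j=\DD\cup([0,\infty)\times S^1)$ carry the spin$^c$ connection that $A_*$ has on the disk factor of $N_{j,\infty}$. The product $C_1\times C_2$ contains the flat region $[0,\infty)^2\times T^2$.

Let $Q$ be the L-shaped region $\{(t_1,t_2)\in[0,\infty)^2:\min(t_1,t_2)\leq1\}$, with the corner at $(1,1)$ rounded. Its boundary consists of the two axes and an inner curve. Change the metric on a compact set away from the axes so that the inner curve has a product collar. Let $Q_T$ be this surface with lengths multiplied by $T$. Put
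\[
\W=\tilde M\ \cup\ (Q_T\times T^2)\ \cup\ \big((C_1\times C_2)\setminus((0,\infty)^2\times T^2)\big),
\]
where the first piece is attached along the inner curve and the last along the axes. On $Q_T\times T^2$ use the product of the spin connection of $Q_T$ and the given connection on $T^2$. The connections on the three pieces fit together to a spin$^c$ connection $A$.

The two ends of $Q_T$ are flat strips of width $T$. We choose the direction in which $\tilde M$ is attached so that, with metrics and connections,
\[
\W=\tilde V_{1,-}\cup_{Y_1}W\cup_{Y_2}\tilde V_{2,+}.
\]
Here $W$ is compact, and $Y_1,Y_2$ are level sets far out on the two ends.

\emph{Step 2: the index on $\W$ is zero.} There is a constant $c>0$, independent of $T$, such that $\|D_A\phi\|_{L^2}\geq c\|\phi\|_{L^2}$ for compactly supported spinors of either chirality on each of the following manifolds.
\begin{enumerate}
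\item[(a)] The cover $\tilde M_\infty$. Fourier series in the covering translation decompose the operator into the family $D_{(1/4,0,z)}$ on $M_\infty$, $0\leq z\leq1$, which is invertible by Lemma \ref{generic}.
\item[(b)] The interior of $Q_T\times T^2$. Here $D_A^2=D_{Q_T}^2+D_{T^2}^2$, and $D_{T^2}$ is invertible because the holonomy is nontrivial.
\item[(c)] The product $C_1\times C_2$. Here $D_A^2=D_{C_1}^2+D_{C_2}^2$. Each $D_{C_j}$ is Fredholm because the holonomy is nontrivial. It is then invertible by \eqref{weitz} and Lemma \ref{extend}, as on $N_{j,\infty}$.
\end{enumerate}
Choose functions on $Q$ with $f_1^2+f_2^2+f_3^2=1$, translation invariant on the two ends. Take $f_1$ supported in the product collar, $f_2$ in the interior, and $f_3$ in a neighborhood of the axes where the metric was not changed. After rescaling they extend by constants to $\W$, with gradients $O(1/T)$. For compactly supported $\phi$ on $\W$,
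\[
c^2\|\phi\|^2=c^2\sum_k\|f_k\phi\|^2\leq\sum_k\|D_A(f_k\phi)\|^2\leq2\|D_A\phi\|^2+O(T^{-2})\|\phi\|^2 .
\]
So for large $T$ the operator $D_A^+$ has neither kernel nor cokernel on $\W$.

\emph{Step 3: reduction to a closed manifold.} Let $Z_j$ be a spin manifold bounded by $Y_j$. Put $Z_{j,+}=Z_j\cup\tilde V_{j,+}$, and let $\hat W$ be the closed spin$^c$ manifold $Z_1\cup W\cup-Z_2$. The ordinary excision principle says that cutting along two copies of a \emph{closed} hypersurface and regluing crosswise preserves the total index of a Fredholm Dirac operator. (The rotation of Lemma \ref{rotate} proves this, since its error term is compact.) Applying it along $Y_1$ and then along $Y_2$ gives
\begin{align*}
\ind\W+\ind Z_{1,+}&=\ind\tilde V_1+\ind(Z_1\cup W\cup\tilde V_{2,+}),\\
\ind(Z_1\cup W\cup\tilde V_{2,+})+\ind(Z_2\cup-Z_2)&=\ind\hat W+\ind Z_{2,+}.
\end{align*}
The index vanishes on $\W$ by Step 2, on $\tilde V_1$ by regularity and Fourier series, and on the double by the index theorem. Also $\ind\hat W=\frac18(c_1^2-\sigma(\hat W))$. Additivity of the signature now gives
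\begin{equation}\label{diff}
w(V_1,g_T,A_*)-w(V_2,g_T,A_*)=\tfrac18\big(c_1^2-\sigma(W)\big).
\end{equation}

\emph{Step 4: the right side of \eqref{diff} vanishes.} The part of $W$ outside $\tilde M$ is a $4$-ball, namely a neighborhood of the two coordinate disks in $C_1\times C_2$. Thus $W$ is obtained from a compact piece $W_0$ of $\tilde V_1$ by attaching a $2$-handle along the core of the solid torus in its outgoing boundary, with framing curve $m_2=m_1+\lambda$. Since $\lambda$ bounds a copy of $\Sigma$ in that boundary, this knot is null-homologous and the framing is $\pm1$. Capping off $\Sigma$ gives a surface $\hat\Sigma$ of square $\pm1$ and an orthogonal splitting
\[
H_2(W)=H_2(W_0)\oplus\Z[\hat\Sigma].
\]
The form on $H_2(W_0)$ vanishes by Remark \ref{form}. The determinant line is trivial over $Z_1$ and $Z_2$, so $c_1$ is Poincar\'e dual to a class in $H_2(W)$. It follows that $c_1^2=\langle c_1,\hat\Sigma\rangle^2\,\sigma(W)$.

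Since $\lambda=m_2-m_1$, the class $[\hat\Sigma]$ is represented by the sum of $\Sigma$, a chain in $Q_T\times T^2$, and the two disks $\DD$ bounded by $m_1$ and $m_2$. Integrate $\frac i\pi F_A$ over these pieces. On $\Sigma$ we have $F_A=d\beta$, which contributes zero. On $Q_T\times T^2$ we have $F_A=0$. Each disk contributes $\pm\frac12$. So $|\langle c_1,\hat\Sigma\rangle|\leq1$. This integer is odd because $c_1$ is characteristic. Hence $c_1^2=\sigma(W)$, as required.
\end{proof}

\begin{thebibliography}{KMOS}

\bibitem[APS]{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem[B]{B} S.~Bauer, \emph{A stable cohomotopy refinement of Seiberg-Witten invariants: II}, Invent. Math. \textbf{155} (2004), 21--40.

\bibitem[CMW]{CMW} A.~Carey, M.~Marcolli and B.-L. Wang, \emph{The geometric triangle for 3-dimensional Seiberg-Witten monopoles}, arXiv:math/9907065.

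\bibitem[DK]{DK} S.~K. Donaldson and P.~B. Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem[KM]{KM} P.~B. Kronheimer and T.~S. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. \textbf{1} (1994), 797--808.

\bibitem[KMOS]{KMOS} P.~Kronheimer, T.~Mrowka, P.~Ozsv\'ath and Z.~Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. \textbf{165} (2007), 457--546.

\bibitem[Lim]{Lim} Y.~Lim, \emph{The equivalence of Seiberg-Witten and Casson invariants for homology 3-spheres}, Math. Res. Lett. \textbf{6} (1999), 631--643.

\bibitem[LM]{LM} R.~B. Lockhart and R.~C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{12} (1985), 409--447.

\bibitem[Ma]{Ma} L.~Ma, \emph{A surgery formula for the Casson-Seiberg-Witten invariant of integral homology $S^1\times S^3$}, arXiv:1909.01533.

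\bibitem[MW]{MW} M.~Marcolli and B.-L. Wang, \emph{Exact triangles in Seiberg-Witten Floer theory. Part III: proof of exactness}, arXiv:math/0009157.

\bibitem[MMS]{MMS} J.~W. Morgan, T.~S. Mrowka and Z.~Szab\'o, \emph{Product formulas along $T^3$ for Seiberg-Witten invariants}, Math. Res. Lett. \textbf{4} (1997), 915--929.

\bibitem[MRS]{MRS} T.~Mrowka, D.~Ruberman and N.~Saveliev, \emph{Seiberg-Witten equations, end-periodic Dirac operators, and a lift of Rohlin's invariant}, J. Differential Geom. \textbf{88} (2011), 333--377.

\end{thebibliography}

\end{document}
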